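\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bbS}{\mathbb S}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\p}{\partial}
\newcommand{\ft}[1]{\widehat{#1}}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[A short proof of decay for Hele-Shaw with injection]
{A short proof of global existence and decay for the Hele-Shaw flow with injection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorems of Cheng, Coutand and
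Shkoller on the stability of an expanding disk in Hele-Shaw flow with surface
tension and a point source. One contraction argument yields existence and decay
together, for slow and fast injection alike. It applies to every nonnegative,
locally integrable injection rate, and it gives decay in the Sobolev norm of the
data. The distance to the expanding circle of radius $\rho(t)$ is
$O(\rho(t)^{-2})$, which is optimal unless the center of mass lies at the source.
\end{abstract}

\maketitle
{\small\tableofcontents}

\section{Introduction}

\subsection{The problem statement}
A viscous fluid fills a bounded region $\Omega(t)\subset\mathbb R^2=\mathbb C$
with boundary $\Gamma(t)$, and is fed by a source of strength $\mu(t)$ at the
origin. In the presence of surface tension, the pressure $p$ and the boundary obey
\begin{subequations}\label{HS}
\begin{alignat}{2}
\Delta p&=-\mu\delta\qquad&&\text{in }\Omega(t),\label{HSa}\\
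p&=H&&\text{on }\Gamma(t),\label{HSb}\\
V&=-\p_n p&&\text{on }\Gamma(t),\label{HSc}\\
\Omega(0)&=\Omega.
\end{alignat}
\end{subequations}
Here $\delta$ is the Dirac mass at the origin, and $H$, $n$ and $V$ are the
curvature, the outer unit normal and the normal velocity of $\Gamma(t)$.
We always assume that $|\Omega|=\pi$ and that $\mu\ge0$ is locally integrable
on $[0,\infty)$, and we set
\[
\rho(t)=\Big(1+\frac1\pi\int_0^t\mu(\tau)\,d\tau\Big)^{1/2},\qquad
d(t)=\int_0^t\frac{6\,d\tau}{\rho(\tau)^3}.
\]
The disks $\{|z|<\rho(t)\}$ solve \eqref{HS}. Nearby domains are described by
a height function $h$, with initial value $h_0$, through
\[
\Gamma(t)=\big\{(\rho(t)+h(\theta,t))e^{i\theta}:\theta\in\bbS^1\big\}.
\]
By an \emph{$H^s$ solution} on $[0,T]$ we mean a function
\[
h\in C([0,T];H^s(\bbS^1))\cap W^{1,1}(0,T;C(\bbS^1)),\qquad \rho+h>0,
\qquad h(0)=h_0,
\]
such that, for almost every $t$, \eqref{HSa}--\eqref{HSc} hold with a pressure
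that is $C^1$ up to $\Gamma(t)$.

\subsection{Some prior results}
For $\mu=0$, the stability of circles goes back to Constantin and Pugh
\cite{CP} and Chen \cite{Ch}; see also Escher and Simonett \cite{ES}.
Constant injection rates were treated by Prokert \cite{Pr} and Vondenhoff
\cite{Vo08,Vo11}. Without surface tension, Liang \cite{Li} has recently
obtained global solutions for all star-shaped Lipschitz data.

Cheng, Coutand and Shkoller \cite[Theorems 1.1 and 1.2]{CCS} allowed $\mu$ to
depend on time. They proved global existence and decay in two regimes.
\begin{enumerate}
\item \emph{Slow injection.} Suppose that $\rho\le C(1+t)^{1/3}$, that
$\rho^{(k)}\le C\rho(1+t)^{-k}$ for $k=1,2$, and that $\Omega$ has its center
of mass at the origin. If $h_0$ is small in $H^6$, then
\begin{equation}\label{old1}
\|h(t)\|_{H^{2.5}}\le C\rho(t)^{-2}e^{-\beta d(t)},\qquad \beta\in(0,7/8).
\end{equation}
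\item \emph{Fast injection.} Suppose that $\rho\ge c(1+t)^\alpha$ for some
$\alpha>3/8$, that $\rho'\le C\rho(1+t)^{-1}$, and that either $\rho''\le0$
or $\log\rho'$ has small total variation. If $h_0$ is small in $H^K$, where
$K\ge6$ depends on the growth of $\rho$, then
\begin{equation}\label{old2}
\|h(t)\|_{H^{2.5}}\le C\sqrt{1+t}\,\rho(t)^{-2}.
\end{equation}
\end{enumerate}
Their proof pulls the fluid equations back to the unit disk, and couples
high-order energy estimates to low-order decay estimates by interpolation.
We know of no other proof of these two theorems.

\subsection{Statement of main results}
Our proof rests on a norm in which the supremum in time is taken separately
for each Fourier mode, with the desired decay built in as a weight. This norm
defines a Banach algebra, and in it the linearized flow regains all the
derivatives that the nonlinear terms lose. The three lowest modes, on which
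surface tension does not act, are handled by adding a damping term that
vanishes on solutions. The contraction principle then applies on $[0,\infty)$.
No energy estimates, elliptic regularity theory or local existence theorem
are needed.

\begin{theorem}[Stability of centered domains]\label{thm1}
Let $s>4$ and $0\le\beta<1$. There are $\epsilon,C>0$, depending only on $s$
and $\beta$, with the following property. If the center of mass of $\Omega$ is
the origin and $\|h_0\|_{H^s}\le\epsilon$, then \eqref{HS} has an $H^s$
solution for all time, unique on every interval $[0,T]$, and
\[
\|h(t)\|_{H^s}\le C\|h_0\|_{H^s}\,\rho(t)^{-2}e^{-\beta d(t)}
\qquad\forall\,t\ge0.
\]
\end{theorem}

\begin{theorem}[Stability of general domains]\label{thm2}
Let $s>4$. There are $\epsilon,C>0$, depending only on $s$, such that if
$\|h_0\|_{H^s}\le\epsilon$, then \eqref{HS} has an $H^s$ solution for all time,
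unique on every interval $[0,T]$, and
\[
\|h(t)\|_{H^s}\le C\|h_0\|_{H^s}\,\rho(t)^{-2}\qquad\forall\,t\ge0.
\]
\end{theorem}

\begin{remark}
Theorem \ref{thm1} with $s=6$ and $\beta=7/8$ gives \eqref{old1} for every
exponent in $(0,7/8)$. Theorem \ref{thm2} with $s=6$ or $s=K$ gives
\eqref{old2} without the factor $\sqrt{1+t}$. In both regimes $h$ tends to
zero: for any $\mu$, at least one of $\rho$ and $d$ tends to infinity, and
$\rho$ does so when the injection is fast.
\end{remark}

For $\mu=0$, Theorem \ref{thm1} gives the decay $e^{-6\beta t}$. For constant
$\mu>0$, Theorem \ref{thm2} gives $(1+t)^{-1}$, where \eqref{old2} gives
$(1+t)^{-1/2}$. Remark \ref{rem:sharp} shows that the rate in Theorem
\ref{thm2} cannot be improved.

Several ingredients have a history. The height function, the use of Duhamel's
formula on its modes, and the control of the lowest modes by conserved
quantities are all in \cite{CCS}. A boundary equation like \eqref{E} appears,
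without surface tension, in \cite{Li}. Norms with the time supremum inside the
frequency sum are due to Duchon and Robert \cite{DR} and Chemin and Lerner
\cite{CL}, and were applied to the Muskat problem in \cite{BSW}. Solving
nonlinear parabolic equations by maximal regularity in a supremum norm is an
idea of Da Prato and Grisvard \cite{DG}. Closest to our method is Nguyen's work
\cite{Ng} on the Muskat problem near a flat interface, where both the
Dirichlet--Neumann operator and the solution are fixed points in
Chemin--Lerner spaces. Our construction of that operator is an elementary case
of the first-order approach to elliptic problems \cite{AA}. Damping the defect
in a constraint is Baumgarte's device from numerical mechanics \cite{Ba}.

\subsection{Outline}
Section \ref{sec:form} reduces \eqref{HS} to a damped equation on the circle,
and Section \ref{sec:norm} introduces the norm. The nonlinear terms are
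estimated in Section \ref{sec:nonlin} and the linear problem in Section
\ref{sec:lin}. Both theorems are proved in Section \ref{sec:proof}.

\section{The formulation on the unit circle}\label{sec:form}
We write $\ft u_k=\frac1{2\pi}\int_0^{2\pi}ue^{-ik\theta}d\theta$ and set
\[
\eta=\frac h\rho,\qquad R=1+\eta,\qquad a=\frac1{\rho^3},\qquad
b=\frac{\rho'}{\rho}.
\]
Thus $a,b\ge0$, $\mu=2\pi\rho^2b$ and $\eta(0)=h_0$. The rescaled domain
$U_\eta=\Omega(t)/\rho$ is bounded by the curve $R(\theta)e^{i\theta}$, which
has curvature
\[
\kappa=\frac{R^2+2\eta_\theta^2-R\eta_{\theta\theta}}
{(R^2+\eta_\theta^2)^{3/2}}.
\]
Given a real function $\phi$ on $\bbS^1$, let $q$ be harmonic in $U_\eta$ with
$q(Re^{i\theta})=\phi(\theta)$. The Dirichlet--Neumann operator $G(\eta)$ is
defined by
\[
\p_nq\,dS=G(\eta)\phi\,d\theta\qquad\text{on }\p U_\eta.
\]

In this section $\eta$ need not be a solution. We assume only that
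$\eta\in C([0,T];C^2)\cap W^{1,1}(0,T;C)$, that $R>0$, and that the harmonic
extensions of $\kappa$ and $\log R$ are $C^1$ up to the boundary. Lemma
\ref{lem:DN} will supply the last property whenever we need it. Identities
involving time derivatives hold for almost every $t$.

\subsection{The equation for $\eta$}
The unique solution of \eqref{HSa}--\eqref{HSb} is
\[
p(z)=\rho^2\big[q(z/\rho)-b\log(|z|/\rho)\big],
\]
where $q$ is the harmonic extension of $a\kappa+b\log R$. On $\Gamma(t)$ we have
$\p_n\log|z|\,dS=d\theta$ and $V\,dS=\rho R\,(\rho R)_t\,d\theta$. Hence
\begin{equation}\label{flux}
(V+\p_np)\,dS=\rho^2R\,E\,d\theta,
\end{equation}
where
\begin{equation}\label{E}
\begin{gathered}
E=\eta_t+aA(\eta)+bB(\eta),\\
A(\eta)=R^{-1}G(\eta)\kappa,\qquad B(\eta)=R-R^{-1}+R^{-1}G(\eta)\log R.
\end{gathered}
\end{equation}
So \eqref{HS} is equivalent to the equation $E=0$.

\subsection{The area and the first moment}
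For $|k|\le1$, define
\[
M_k(\eta)=\frac1{2\pi}\int_0^{2\pi}\frac{R^{2+|k|}-1}{2+|k|}\,e^{-ik\theta}
d\theta,\qquad M(\eta)=\sum_{|k|\le1}M_k(\eta)e^{ik\theta},
\]
and let $\ell_0=1$, $\ell_1=\bar z$, $\ell_{-1}=z$. In polar coordinates,
\begin{equation}\label{moments}
\int_{\Omega(t)}\ell_k\,dA=2\pi\rho^{2+|k|}M_k(\eta)+\pi\rho^2\ell_k(0).
\end{equation}
In particular $M_0(h_0)=0$, and $M(h_0)=0$ exactly when the center of mass of
$\Omega$ is the origin.

The time derivative of the left side of \eqref{moments} is
$\int_{\Gamma(t)}\ell_kV\,dS$, and that of the last term is $\mu\ell_k(0)$.
Since $\nabla\ell_k$ is constant and $\int_{\Gamma(t)}Hn\,dS=0$, Green's
identity gives
\[
\int_{\Gamma(t)}\ell_k\,\p_np\,dS
=-\mu\ell_k(0)+\int_{\Gamma(t)}H\,\p_n\ell_k\,dS=-\mu\ell_k(0).
\]
Combining these facts with \eqref{flux}, we obtain
\begin{equation}\label{cons}
\frac d{dt}\big[\rho^{2+|k|}M_k(\eta)\big]
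=\frac{\rho^{2+|k|}}{2\pi}\int_0^{2\pi}R^{1+|k|}E\,e^{-ik\theta}d\theta,
\qquad|k|\le1.
\end{equation}

\subsection{A damped version of the equation}
Let $w(t)=\rho(t)^{-3}M(h_0)$, and consider
\begin{equation}\label{damped}
\eta_t+aA(\eta)+bB(\eta)+(6a+2b)\big(M(\eta)-w\big)=0,\qquad\eta(0)=h_0.
\end{equation}

\begin{lemma}\label{lem:equiv}
The function $\eta$ solves \eqref{damped} if and only if $h=\rho\eta$ solves
\eqref{HS}. In that case $M(\eta)=w$.
\end{lemma}

\begin{proof}
For $|k|\le1$, let $x_k=\rho^{2+|k|}M_k(\eta)-M_k(h_0)$. Then $x_k(0)=0$, and
$x_k'$ is given by \eqref{cons}. Because $M_0(h_0)=0$,
\[
M(\eta)-w=\sum_{|k|\le1}\rho^{-2-|k|}x_ke^{ik\theta}.
\]
If $E=0$, then $x=0$, so $M(\eta)=w$ and \eqref{damped} holds. Conversely, if
\eqref{damped} holds, then $E=-(6a+2b)(M(\eta)-w)$, and \eqref{cons} yields
$|x'|\le C_T(a+b)|x|$. By Gronwall's inequality $x=0$, and therefore $E=0$.
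\end{proof}

\section{The norm and its basic properties}\label{sec:norm}
Fix $s>7/2$ and $0\le\beta<1$, and let $J$ be $[0,T]$ or $[0,\infty)$. Unless
stated otherwise, the positive constants $C$, $c$ and $r_0$ depend only on $s$
and $\beta$, and not on $\mu$ or $J$. We put $\jb k=1+|k|$ and use the norm
$\|u\|_{H^\sigma}^2=\sum_k\jb k^{2\sigma}|\ft u_k|^2$. Our weight is
\[
\omega(t)=\rho(t)^3e^{\beta d(t)}\ge1,\qquad
\frac{\omega'}{\omega}=6\beta a+3b.
\]

An auxiliary variable $y\ge0$ will measure depth inside the fluid. For
$1/2<\sigma\le s$, let $Y^\sigma$ be the Banach space of complex functions
$u(\theta,y,t)$ whose Fourier coefficients are continuous on
$[0,\infty)\times J$ and satisfy
\[
\|u\|_\sigma^2:=\sum_{k\in\bbZ}\jb k^{2\sigma}(u_k^*)^2<\infty,\qquad
u_k^*:=\sup_{y\ge0,\ t\in J}\omega(t)\,|\ft u_k(y,t)|.
\]
Let $X^\sigma$ be the closed real subspace of real functions that do not depend
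on $y$. By dominated convergence $X^\sigma\subset C(J;H^\sigma)$, and
\begin{equation}\label{embed}
\|u(t)\|_{H^\sigma}\le\omega(t)^{-1}\|u\|_\sigma\qquad(u\in X^\sigma).
\end{equation}

The Cauchy--Schwarz inequality gives $\sum_ku_k^*\le C\|u\|_\sigma$, so the
Fourier series of $u\in Y^\sigma$ converges uniformly. Since
$\omega\le\omega^2$, we have $(uv)_k^*\le\sum_ju_j^*v_{k-j}^*$. Using
$\jb k^\sigma\le2^\sigma(\jb j^\sigma+\jb{k-j}^\sigma)$ and Young's convolution
inequality, we find that
\begin{equation}\label{algebra}
\|uv\|_\sigma\le C\|u\|_\sigma\|v\|_\sigma.
\end{equation}
Only the indices $\sigma=s,\,s-1,\,s-2,\,s-3$ will be used.

Let $N$ map a small ball of $X^s$ into a normed space. For $j=1,2$, we write
$N=\cO_j$ in that space if $N(0)=0$ and, for some $C$ and $r_0$,
\[
\|N(\eta)-N(\zeta)\|\le Cr^{j-1}\|\eta-\zeta\|_s
\qquad\text{whenever }\|\eta\|_s,\|\zeta\|_s\le r\le r_0.
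\]
We take $r_0$ small enough that $|\eta|\le1/2$ on this ball. Two rules will
suffice.
\begin{enumerate}
\item[(P)] A bounded bilinear product of two $\cO_1$ maps is $\cO_2$.
\item[(S)] Let $i\le2$, and let $f$ be a power series, convergent near the
origin, with no terms of degree less than $j$. Then
$f(\eta,\dots,\p_\theta^i\eta)=\cO_j$ in $Y^{s-i}$.
\end{enumerate}
Rule (P) is immediate. Rule (S) holds because, by \eqref{algebra}, a monomial
of degree $n$ has Lipschitz constant at most $nC^nr^{n-1}$ on the ball of
radius $r$.

\section{Estimates of the nonlinear terms}\label{sec:nonlin}
Let $\Lambda$ be the Fourier multiplier $|k|$, and let $\Pi$ be the projection
onto the modes $|k|\le1$.

\subsection{Estimates of $G(\eta)$}

\begin{lemma}\label{lem:DN}
Let $\sigma\in\{s-3,s-1\}$. If $\|\eta\|_s\le r_0$ and $\phi\in X^{\sigma+1}$,
then at each time the harmonic extension of $\phi$ to $U_\eta$ is $C^1$ up to
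the boundary. Moreover, $G(\eta)-\Lambda=\cO_1$ in the space of bounded
operators from $X^{\sigma+1}$ to $X^\sigma$.
\end{lemma}

\begin{proof}
We parametrize $\overline{U_\eta}\setminus\{0\}$ by
$z=e^{-y}R(\theta)e^{i\theta}$, $y\ge0$. Then
\[
z_y=i(1+m)z_\theta,\qquad m=\frac{i\eta_\theta}{R-i\eta_\theta},
\]
and $m=\cO_1$ in $Y^\sigma$ by (S). A $C^1$ function $\Psi(\theta,y)$ with
\begin{equation}\label{CR}
\Psi_y=i(1+m)\Psi_\theta
\end{equation}
satisfies $d\Psi=(\Psi_\theta/z_\theta)\,dz$, and so is a holomorphic function
of $z$. We shall construct such a $\Psi$, with real part $\phi$ at $y=0$, by
first finding $Z=\Psi_\theta$.

Set $\cP\phi=\sum_{k\ge1}2ik\,\ft\phi_k\,e^{k(i\theta-y)}$. For
$F\in Y^\sigma$, define $W=\cK F$ by $\ft W_0=0$ and, for $k\ge1$,
\begin{align*}
\ft W_{-k}(y)&=-\int_y^\infty ke^{-k(y'-y)}\ft F_{-k}(y')\,dy',\\
\ft W_k(y)&=-\int_0^yke^{-k(y-y')}\ft F_k(y')\,dy'
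-e^{-ky}\,\overline{\ft W_{-k}(0)}.
\end{align*}
Each kernel has integral at most one, so $W_k^*\le F_k^*+F_{-k}^*$. Thus the
real-linear operators $\cK:Y^\sigma\to Y^\sigma$ and
$\cP:X^{\sigma+1}\to Y^\sigma$ have norm at most $2$. By inspection,
$Z=\cP\phi+\cK F$ satisfies
\begin{equation}\label{Z}
\p_y\ft Z_k=-k(\ft Z_k+\ft F_k)\quad(k\in\bbZ),\qquad\ft Z_0=0,\qquad
\re Z|_{y=0}=\phi_\theta.
\end{equation}
For small $r_0$, the operator $\cK m:Z\mapsto\cK(mZ)$ has norm at most $1/2$ by
\eqref{algebra}. We may therefore define $Z=(I-\cK m)^{-1}\cP\phi\in Y^\sigma$,
and \eqref{Z} holds with $F=mZ$.

Now fix $t$ and put
\[
\Psi=\ft\phi_0+i\int_0^y\ft F_0(y')\,dy'
+\sum_{k\ne0}\frac{\ft Z_k}{ik}\,e^{ik\theta}.
\]
The Fourier series of $Z$ and $F$ converge uniformly. Hence, by \eqref{Z},
$\Psi$ is $C^1$ on $\bbS^1\times[0,\infty)$, with $\Psi_\theta=Z$,
$\Psi_y=i(Z+F)$ and $\re\Psi|_{y=0}=\phi$. So \eqref{CR} holds, and $\Psi$ is
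holomorphic in $U_\eta\setminus\{0\}$. Its growth as $z\to0$ is
$O(y)=O(\log|z|^{-1})$, so the singularity is removable. Thus $q=\re\Psi$ is
the harmonic extension of $\phi$, and it is $C^1$ up to the boundary.

Along the boundary, the Cauchy--Riemann equations give
$\p_nq\,dS=d(\im\Psi)$, that is,
\[
G(\eta)\phi=\im\big[(I-\cK m)^{-1}\cP\phi\big]\big|_{y=0}.
\]
For $\eta=0$ this equals $\Lambda\phi$. The Lipschitz bound follows from
$m=\cO_1$ and the identity
\[
(I-\cK m)^{-1}-(I-\cK\tilde m)^{-1}
=(I-\cK m)^{-1}\,\cK(m-\tilde m)\,(I-\cK\tilde m)^{-1}.\qedhere
\]
\end{proof}

\subsection{Estimates of $A$, $B$ and $M$}

\begin{lemma}\label{lem:ABM}
We have
\begin{alignat*}{2}
A(\eta)&=\Lambda(\Lambda^2-1)\eta+\cO_2\qquad&&\text{in }X^{s-3},\\
B(\eta)&=(\Lambda+2)\eta+\cO_2&&\text{in }X^{s-1},\\
M(\eta)&=\Pi\eta+\cO_2&&\text{in }X^{s}.
\end{alignat*}
\end{lemma}

\begin{proof}
Rule (S) gives the statement about $M$. It also gives
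$\kappa-1=(\Lambda^2-1)\eta+\cO_2$ in $X^{s-2}$, and, in $X^s$,
\[
\log R=\eta+\cO_2,\qquad R-R^{-1}=2\eta+\cO_2,\qquad R^{-1}-1=\cO_1.
\]
If $\phi=\cO_1$ in $X^{\sigma+1}$, then Lemma \ref{lem:DN} and (P) show that
\[
R^{-1}G(\eta)\phi-\Lambda\phi
=(G(\eta)-\Lambda)\phi+(R^{-1}-1)G(\eta)\phi=\cO_2\qquad\text{in }X^\sigma.
\]
Apply this with $\phi=\kappa-1$ and $\sigma=s-3$, noting that $G(\eta)1=0$, and
then with $\phi=\log R$ and $\sigma=s-1$.
\end{proof}

\begin{remark}
In terms of $h=\rho\eta$, injection damps the $k$th mode at the rate
$(|k|+1)\rho'/\rho$, whereas \cite[Section 5.1]{CCS} works with
$|k|\rho'/\rho$. The additional term arises from evaluating the source velocity
$\mu/(2\pi|z|)$ at $|z|=\rho+h$.
\end{remark}

\section{Decay estimates for the linear problem}\label{sec:lin}
By Lemma \ref{lem:ABM}, equation \eqref{damped} takes the form
\begin{equation}\label{semilinear}
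\eta_t+L(t)\eta=a\big(N_1(\eta)+6w\big)+b\big(N_2(\eta)+2w\big),
\qquad\eta(0)=h_0,
\end{equation}
where $N_1=\cO_2$ in $X^{s-3}$, $N_2=\cO_2$ in $X^{s-1}$, and
\[
L(t)=a\big[\Lambda(\Lambda^2-1)+6\Pi\big]+b\big[\Lambda+2+2\Pi\big].
\]
Write the symbol of $L(t)$ as $a\alpha_k+b\gamma_k$. The damping was chosen so
that $\alpha_k\ge6$ and $\gamma_k\ge4$ for \emph{all} $k$. Consequently
\begin{equation}\label{nu}
\nu_k:=a\alpha_k+b\gamma_k-\frac{\omega'}{\omega}
\ge(1-\beta)a\alpha_k+\tfrac14b\gamma_k
\ge c\big(a\jb k^3+b\jb k\big).
\end{equation}

\begin{lemma}\label{lem:lin}
For $h_0\in H^s$, $f\in X^{s-3}$ and $g\in X^{s-1}$, the problem
$u_t+L(t)u=af+bg$, $u(0)=h_0$, has a unique solution $u\in X^s$. It satisfies
$u_t\in L^1_{\rm loc}(J;H^{s-3})$ and
\[
\|u\|_s\le\|h_0\|_{H^s}+C\big(\|f\|_{s-3}+\|g\|_{s-1}\big).
\]
\end{lemma}

\begin{proof}
The equation says that each $v_k=\omega\ft u_k$ solves
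$v_k'+\nu_kv_k=\omega(a\ft f_k+b\ft g_k)$ with $v_k(0)=(\ft{h_0})_k$. By
\eqref{nu}, the modulus of the right side is at most
$c^{-1}\nu_k\big(\jb k^{-3}f_k^*+\jb k^{-1}g_k^*\big)$. Since
\[
\int_0^t\nu_k(\tau)\,e^{-\int_\tau^t\nu_k}\,d\tau=1-e^{-\int_0^t\nu_k}\le1,
\]
Duhamel's formula gives
\[
u_k^*\le|(\ft{h_0})_k|+c^{-1}\big(\jb k^{-3}f_k^*+\jb k^{-1}g_k^*\big).
\]
Multiply by $\jb k^s$ and take the $\ell^2$ norm. The regularity of $u_t$ is
read off from the equation, as $a$ and $b$ are locally integrable.
\end{proof}

\section{The stability of the expanding disk}\label{sec:proof}
We prove the two theorems together, assuming that either the center of mass of
$\Omega$ is the origin or $\beta=0$. In the first case $w=0$, and in the second
$\omega w=M(h_0)$. In both cases, for $\|h_0\|_{H^s}\le1$,
\begin{equation}\label{w}
\|w\|_s\le C\|h_0\|_{H^s}.
\end{equation}

\begin{proposition}\label{prop}
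Let $s>7/2$. There are $r,\epsilon,C>0$, depending only on $s$ and $\beta$,
such that if $\|h_0\|_{H^s}\le\epsilon$, then \eqref{damped} has exactly one
solution on $J$ with $\|\eta\|_s\le r$. This solution satisfies
$\|\eta\|_s\le C\|h_0\|_{H^s}$.
\end{proposition}

\begin{proof}
Let $\cT(\eta)$ be the solution given by Lemma \ref{lem:lin} for
$f=N_1(\eta)+6w$ and $g=N_2(\eta)+2w$. By \eqref{semilinear}, the solutions of
\eqref{damped} are the fixed points of $\cT$. Lemma \ref{lem:lin} and \eqref{w}
show that, for $\|\eta\|_s,\|\zeta\|_s\le r\le r_0$,
\[
\|\cT(0)\|_s\le C_1\|h_0\|_{H^s},\qquad
\|\cT(\eta)-\cT(\zeta)\|_s\le C_2r\|\eta-\zeta\|_s.
\]
Choose $r\le r_0$ with $C_2r\le1/2$, and $\epsilon\le1$ with
$C_1\epsilon\le r/2$. Then $\cT$ is a contraction of the closed ball of radius
$r$, and its fixed point obeys $\|\eta\|_s\le2C_1\|h_0\|_{H^s}$.
\end{proof}

\subsection{Existence and decay}
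Let $s>4$, and apply Proposition \ref{prop} with $J=[0,\infty)$. By Lemmas
\ref{lem:equiv} and \ref{lem:DN} and the embedding $H^{s-3}\subset C(\bbS^1)$,
the function $h=\rho\eta$ is an $H^s$ solution of \eqref{HS} for all time.
By \eqref{embed},
\[
\|h(t)\|_{H^s}\le\frac{\rho(t)}{\omega(t)}\|\eta\|_s
\le C\|h_0\|_{H^s}\,\rho(t)^{-2}e^{-\beta d(t)}.
\]

\subsection{Uniqueness}
Fix $s'$ with $7/2<s'<s-1/2$, and let $r'$ be the radius that Proposition
\ref{prop} provides for the index $s'$. Decrease $\epsilon$ so that the
proposition applies with this index too, and so that
$\|\eta\|_{s'}\le\|\eta\|_s\le r'/2$.

Let $\rho\zeta$ be any $H^s$ solution on $[0,T]$ with the same data, and let
$\mathcal N(\tau)$ be the $X^{s'}$ norm of $\zeta$ over $J=[0,\tau]$. We have
$\omega|\ft\zeta_k|\le C_\zeta\jb k^{-s}$ on $[0,T]$, and
$\sum_k\jb k^{2(s'-s)}<\infty$. By dominated convergence, $\mathcal N$ is finite
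and continuous. Also $\mathcal N(0)=\|h_0\|_{H^{s'}}\le r'/2$.

Whenever $\mathcal N(\tau)\le r'$, Lemmas \ref{lem:equiv} and \ref{lem:DN} show
that $\zeta$ solves \eqref{damped} on $[0,\tau]$. Proposition \ref{prop} then
gives $\zeta=\eta$ there, so that $\mathcal N(\tau)\le r'/2$. By continuity
$\mathcal N(T)\le r'/2$, and $\zeta=\eta$ on $[0,T]$. This completes the proof
of Theorems \ref{thm1} and \ref{thm2}.\qed

\begin{remark}\label{rem:sharp}
Let $z_0$ be the center of mass of $\Omega$. By \eqref{moments} and Lemma
\ref{lem:equiv}, $M_{-1}(\eta)=z_0/(2\rho^3)$. Since
$|M_{-1}(\eta)|\le C\|\eta(t)\|_{L^\infty}$, we find that
$\|h(t)\|_{L^\infty}\ge c|z_0|\rho(t)^{-2}$. The rate in Theorem \ref{thm2} is
therefore exact whenever $z_0\ne0$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AA} P. Auscher and A. Axelsson, Weighted maximal regularity estimates
and solvability of non-smooth elliptic systems I, \emph{Invent. Math.} 184
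(2011), 47--115.

\bibitem{Ba} J. Baumgarte, Stabilization of constraints and integrals of motion
in dynamical systems, \emph{Comput. Methods Appl. Mech. Engrg.} 1 (1972), 1--16.

\bibitem{BSW} T. Beck, P. Sosoe and P. Wong, Duchon--Robert solutions for the
Rayleigh--Taylor and Muskat problems, arXiv:1209.1113.

\bibitem{CL} J.-Y. Chemin and N. Lerner, Flot de champs de vecteurs non
lipschitziens et \'equations de Navier--Stokes, \emph{J. Differential
Equations} 121 (1995), 314--328.

\bibitem{Ch} X. Chen, The Hele-Shaw problem and area-preserving
curve-shortening motions, \emph{Arch. Rational Mech. Anal.} 123 (1993),
117--151.

\bibitem{CCS} C.H.A. Cheng, D. Coutand and S. Shkoller, Global existence and
decay for solutions of the Hele-Shaw flow with injection, \emph{Interfaces Free
Bound.} 16 (2014), 297--338. Statements and numbering are cited from
arXiv:1208.6213.

\bibitem{CP} P. Constantin and M. Pugh, Global solutions for small data to the
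Hele-Shaw problem, \emph{Nonlinearity} 6 (1993), 393--415.

\bibitem{DG} G. Da Prato and P. Grisvard, \'Equations d'\'evolution abstraites
non lin\'eaires de type parabolique, \emph{Ann. Mat. Pura Appl.} 120 (1979),
329--396.

\bibitem{DR} J. Duchon and R. Robert, Global vortex sheet solutions of Euler
equations in the plane, \emph{J. Differential Equations} 73 (1988), 215--224.

\bibitem{ES} J. Escher and G. Simonett, A center manifold analysis for the
Mullins--Sekerka model, \emph{J. Differential Equations} 143 (1998), 267--292.

\bibitem{Li} Z. Liang, Global well-posedness for the Hele-Shaw problem with
point injection, arXiv:2605.11251.

\bibitem{Ng} H.Q. Nguyen, Global solutions for the Muskat problem in the
scaling invariant Besov space $\dot B^1_{\infty,1}$, arXiv:2103.14535.

\bibitem{Pr} G. Prokert, Existence results for Hele-Shaw flow driven by surface
tension, \emph{European J. Appl. Math.} 9 (1998), 195--221.

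\bibitem{Vo08} E. Vondenhoff, Long-time asymptotics of Hele-Shaw flow for
perturbed balls with injection and suction, \emph{Interfaces Free Bound.} 10
(2008), 483--502.

\bibitem{Vo11} E. Vondenhoff, Large-time behaviour of Hele-Shaw flow with
injection or suction for perturbed balls in $\mathbb R^N$, \emph{IMA J. Appl.
Math.} 76 (2011), 219--241.

\end{thebibliography}

\end{document}
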